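\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\Pn}{{\mathcal P}_n}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{othm}{Theorem}
\renewcommand{\theothm}{\Alph{othm}}
\newtheorem{olemma}[othm]{Lemma}

\begin{document}

\title[Erd\H os--Lax inequalities for small disks]{Sharp Erd\H os--Lax type inequalities\\ for zero-free disks of radius less than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P. Erd\H os conjectured, and P. Lax proved in 1944, that the factor $n$ in Bernstein's inequality on the unit circle drops to $n/2$ for polynomials without zeros in $|z|<1$. R. P. Boas asked for the best factor when the zero-free disk is $|z|<r$. For $r\ge1$ the answer $n/(1+r)$ was found by M. A. Malik in 1969. For $r<1$ the expected answer $n/(1+r^n)$ was refuted by an example of E. B. Saff, and the problem has remained open.

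We determine the best factor exactly, in terms of elliptic integrals, whenever $r^n$ is below an absolute constant. This covers every $r<1$ in all sufficiently large degrees, and every degree for all sufficiently small $r$. For fixed $r$ the factor is $n-\big(2\frac{1+r}{1-r}+o(1)\big)r^n$. For all $n\ge2$ and $r<1$ we show that it exceeds $n/(1+r^n)$, and we find the precise order of its distance from $n$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Pn$ be the space of complex polynomials of degree at most $n$, and put $\|p\|:=\max_{|z|=1}|p(z)|$. Bernstein's inequality $\|p'\|\le n\|p\|$ turns into an equality only for multiples of $z^n$, so something is gained if the zeros are kept away from the origin. The gain is measured by
\begin{equation}\label{Bdef}
B_n(r):=\sup\left\{\frac{\|p'\|}{\|p\|}~:~p\in\Pn,\ p(z)\ne0 \text{ for } |z|<r\right\}\qquad(r>0).
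\end{equation}
The study of \eqref{Bdef} has run parallel to that of Tur\'an's converse inequalities, where the zeros are confined to a disk and $\|p'\|$ is bounded from below. The two starting points are \cite{Tur} and \cite{Lax}.

\begin{othm}[{\bf Tur\'an; Erd\H os--Lax}]
If $p$ has degree $n$ and all its zeros lie in $|z|\le1$, then $\|p'\|\ge\frac n2\|p\|$. On the other hand, $B_n(1)=n/2$.
\end{othm}

Tur\'an's half of this was extended to all radii in \cite{Malik} and \cite{Gov73}.

\begin{othm}[{\bf Malik; Govil}]\label{th:MG}
If $p$ has degree $n$ and all its zeros lie in $|z|\le R$, then $\|p'\|/\|p\|$ is at least $n/(1+R)$ for $R\le1$, and at least $n/(1+R^n)$ for $R\ge1$. Both bounds are attained.
\end{othm}

The corresponding problem for the other half, that is, the determination of $B_n(r)$, was proposed by Boas. For its history see \cite{GR69, GRS} and the survey \cite{GM}. Large radii were settled in \cite{Malik}; see also \cite{GR69}.

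\begin{othm}[{\bf Malik}]
For $r\ge1$ we have $B_n(r)=n/(1+r)$.
\end{othm}

For $r<1$, Theorem \ref{th:MG} suggests that $z^n+r^n$ is extremal and $B_n(r)=n/(1+r^n)$. Saff observed (see \cite{GM}) that this is false. His polynomial $(z-\frac12)(z+\frac13)$ has $\|p'\|/\|p\|=1.8196\ldots$, while $n/(1+r^n)=1.8$ for $n=2$ and $r=1/3$. The expected bound does hold under an additional hypothesis \cite{Gov80}.

\begin{othm}[{\bf Govil}]
Let $p$ have degree $n$ and no zeros in $|z|<r\le1$, and put $p^*(z):=z^n\overline{p(1/\bar z)}$. If $|p'|$ and $|(p^*)'|$ attain their maxima on $|z|=1$ at the same point, then $\|p'\|\le n\|p\|/(1+r^n)$.
\end{othm}

An unconditional estimate can be drawn from the following result of \cite{FRR}.

\begin{othm}[{\bf Frappier--Rahman--Ruscheweyh}]\label{th:FRR}
For $n\ge2$ and $p\in\Pn$ we have $\|p'\|+\frac{2n}{n+2}|p(0)|\le n\|p\|$.
\end{othm}

The polynomials in \eqref{Bdef} satisfy $\|p\|\le(1+1/r)^n|p(0)|$. Thus Theorem \ref{th:FRR} and the example $z^n+r^n$ place $n-B_n(r)$ between $(r/(1+r))^n$ and $nr^n$. As far as we know, neither the value of $B_n(r)$ for large $n$ nor the order of $n-B_n(r)$ has been found for any $r<1$.

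\medskip
Our starting point comes from the theory of converse inequalities. Its basic tool is Tur\'an's pointwise observation on the logarithmic derivative, which reads as follows when the zeros lie outside a disk.

\begin{olemma}[{\bf Tur\'an}]\label{l:Turan}
If $p\in\Pn$ has no zeros in $|z|<r$, then
\begin{equation}\label{Turan}
|zp'(z)|\le|np(z)-zp'(z)|\qquad(|z|\le r).
\end{equation}
\end{olemma}

Indeed, \eqref{Turan} is trivial where $p(z)=0$. Elsewhere it is equivalent to $\Re\,(zp'(z)/p(z))\le n/2$, and each zero $z_j$ contributes $\Re\,(z/(z-z_j))\le1/2$.

Er\H od \cite{Er} combined this kind of sign argument with Chebyshev's extremal estimate for monic polynomials. Glazyrina and R\'ev\'esz \cite[Section 5]{GlR} cast the combination as an alternative on a short boundary segment of a convex domain. Either the logarithmic derivative is large along the segment, or it fails to be so at one point, and then a Chebyshev type bound forces the polynomial to be small on the whole segment.

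The purpose of this paper is to apply Tur\'an's observation to the problem of Boas. We prove that, for small $r^n$, either $\Re\,(rp'(r)/p(r))>n/2$, or $|p'(1)|$ obeys the same sharp bound as if $p$ vanished at $r$. This alternative, similar in form to the one above, involves an extremal problem with a prescribed zero. Problems of this kind were studied by Giroux and Rahman \cite{GiR} and in \cite{FRR}. We need, and obtain, an exact solution.

\section{Formulation of the results for radii less than one}

From now on $n\ge2$ and $0<r<1$; trivially $B_1(r)=1/(1+r)$. We write
$$
\tau:=\frac{1-r}{1+r},\qquad \beta:=\arcsin\tau,
$$
and we use Legendre's elliptic integrals
$$
F(\phi,\kappa):=\int_0^\phi\frac{dt}{\Delta(t)},\qquad E(\phi,\kappa):=\int_0^\phi\Delta(t)\,dt,\qquad \Delta(t):=\sqrt{1-\kappa^2\sin^2t}.
$$

\begin{definition}\label{def:Phi}
Let $\varphi\in(0,\pi/2)$ and $\kappa\in(0,1)$ solve the system
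\begin{equation}\label{system}
F(\varphi,\kappa)=nF(\beta,\kappa),\qquad \kappa^{-2}=\sin^2\varphi+(1+n\tau)^2\cos^2\varphi .
\end{equation}
We put
$$
\Phi_n(r):=\frac{1+n\tau}{2\tau}\sin\varphi+\frac{nE(\beta,\kappa)-E(\varphi,\kappa)}{2\kappa\tau}.
$$
\end{definition}

The system has exactly one solution. Indeed, the second equation makes $\kappa$ an increasing function of $\varphi$, which tends to $1$ as $\varphi\to\pi/2$. The first requires $\varphi>\beta$. The quotient $\Delta(\beta)/\Delta(t)$ increases with $\kappa$ for $\beta<t<\pi/2$ and decreases for $0\le t<\beta$. Hence $F(\varphi,\kappa)/F(\beta,\kappa)$ increases strictly from $1$ to $\infty$ as $\varphi$ runs through $[\beta,\pi/2)$.

Our main result is the following.

\begin{theorem}\label{th:main}
There is an absolute constant $c>0$ such that
$$
B_n(r)=\Phi_n(r)\qquad\text{whenever } r^n\le c .
$$
In this range we have, with an absolute implied constant,
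\begin{equation}\label{asymp}
n-\Phi_n(r)=\frac{2nr^n}{2+n\tau}\left(1+O(r^{n/3})\right).
\end{equation}
\end{theorem}

For fixed $r$ this gives $n-B_n(r)\sim2\frac{1+r}{1-r}r^n$, so the value $n/(1+r^n)$ overstates the gain by a factor of order $n$. For fixed $n$ and $r\to0$ we meet the constant $2n/(n+2)$ of Theorem \ref{th:FRR}.

The next two results need no restriction on $r^n$.

\begin{theorem}\label{th:zero}
If $p\in\Pn$ and $p(r)=0$, then $|p'(1)|\le\Phi_n(r)\|p\|$. Equality holds for a real polynomial $p_{n,r}$ which vanishes at $r$ and has no zeros in $|z|<r$.
\end{theorem}

\begin{theorem}\label{th:all}
With $\Lambda:=1+(n-1)(1-r^2)$ we have
$$
\frac n{1+r^n}<\Phi_n(r)\le B_n(r)\le\frac n{1+r^n/\Lambda}.
$$
\end{theorem}

For Saff's parameters one finds $\Phi_2(1/3)=1.8203\ldots$. If $r^n>c$, then $n(1-r)<\log(1/c)$. So Theorems \ref{th:main} and \ref{th:all} together give, with absolute constants,
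$$
n-B_n(r)\asymp\frac{nr^n}{1+n(1-r)}\qquad(n\ge2,\ 0<r<1).
$$

We do not determine the exact value of $B_n(r)$ when $c<r^n<1$. For a given $r$ this leaves out finitely many degrees. The constant $c$ is effective, but we have not computed it. We expect that the restriction can be removed.

\begin{conjecture}
The equality $B_n(r)=\Phi_n(r)$ holds for all $n\ge2$ and $0<r<1$.
\end{conjecture}

\section{Technical preparations on matrix products and elliptic integrals}

The inner product of $\CC^2$ is taken linear in the first variable. For real $\alpha,\omega,d_j$ and complex $b_j$ put
$$
x:=\begin{pmatrix}\cos\alpha\\ \sin\alpha\end{pmatrix},\qquad
y:=\begin{pmatrix}e^{-i\omega}\cos\alpha\\ -e^{i\omega}\sin\alpha\end{pmatrix},\qquad
P_j:=\begin{pmatrix}1-d_j&-\bar b_j\\ -b_j&d_j\end{pmatrix},
$$
and consider the polynomial
\begin{equation}\label{product}
p(z)=\langle M_n(z)\cdots M_1(z)x,y\rangle,\qquad M_j(z):=I+(z-1)P_j .
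\end{equation}
Since $p'(1)=\sum_j\langle P_jx,y\rangle$, and the off-diagonal entries contribute purely imaginary terms, we have
\begin{equation}\label{deriv}
\Re\,p'(1)=\cos\omega\,\Big(n\cos^2\alpha-\sum_{j=1}^nd_j\Big).
\end{equation}
The next lemma is the polynomial case of the Blaschke--Potapov factorization, which is also the basis of quantum signal processing, see \cite{Haah}. We include the short proof.

\begin{lemma}\label{l:product}
If $0\le P_j\le I$ for all $j$, then the polynomial \eqref{product} satisfies $\|p\|\le1$. Conversely, every $p\in\Pn$ with $\|p\|\le1$ has the form \eqref{product} with $0\le\alpha\le\pi/2$, $|\omega|\le\pi/2$ and orthogonal projections $P_j$ of rank one.
\end{lemma}

\begin{proof}
If $0\le P_j\le I$ and $|z|=1$, then $M_j(z)$ is normal and has its eigenvalues on the segment $[1,z]$. So it is a contraction, and the first claim follows.

For the converse, the Fej\'er--Riesz theorem gives $q\in\Pn$ with $|p|^2+|q|^2=1$ on the unit circle. Write $V:=(p,q)^T=\sum_{j=0}^nV_jz^j$. The coefficient of $z^n$ in $|V|^2$ is $\langle V_n,V_0\rangle=0$. Hence some rank one orthogonal projection $P_n$ satisfies $P_nV_n=V_n$ and $P_nV_0=0$. Then $M_n^{-1}V=(I-P_n+P_n/z)V$ is a polynomial of degree at most $n-1$, again of length one on the circle. After $n$ steps we get $V=M_n\cdots M_1x$ with a unit vector $x$, and $p=\langle V,y\rangle$ with a unit vector $y$.

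Now take a unitary map of determinant $-1$ which sends $x$ to $y$. Its eigenvalues can be listed as $e^{-i\omega},-e^{i\omega}$ with $|\omega|\le\pi/2$. In an orthonormal eigenbasis in which $x$ has nonnegative coordinates, $x$ and $y$ have the required form.
\end{proof}

Let $\kappa$ be the modulus of Definition \ref{def:Phi}; we drop it from the notation. Let $\am$ be the inverse function of $F$, let $\sn=\sin\circ\am$, $\cn=\cos\circ\am$, $\dn=\Delta\circ\am$, and put $\eta:=F(\beta)$. Thus $\sn\eta=\tau$.

Suppose that $m\pm\delta=\am(u\pm w)$ with real $u,w$, and put
$$
N:=1-\kappa^2\sn^2u\,\sn^2w=\dn^2u+\kappa^2\sn^2u\,\cn^2w .
$$
The classical addition theorems \cite[\S\S22.8, 22.16]{DLMF} state that
\begin{align}
e^{i(m\pm\delta)}&=(\cn u+i\sn u\dn w)(\cn w\pm i\sn w\dn u)/N,\notag\\
\Delta(m+\delta)+\Delta(m-\delta)&=2\dn u\dn w/N,\label{adddn}\\
E(m+\delta)-E(m-\delta)&=2E(\am w)-2\kappa^2\sn^2u\,\sn w\cn w\dn w/N.\label{addE}
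\end{align}
Both factors in the first line have modulus $\sqrt N$. So by continuity from $u=w=0$,
\begin{equation}\label{half}
\sin m=\frac{\sn u\dn w}{\sqrt N},\qquad \sin\delta=\frac{\sn w\dn u}{\sqrt N},\qquad \cos\delta=\frac{\cn w}{\sqrt N}.
\end{equation}

\begin{lemma}\label{l:elliptic}
For $m\in\RR$ and $|\delta|\le\beta$ we have
$$
E(m+\delta)-E(m-\delta)+2\kappa|\sin m|\sqrt{\tau^2-\sin^2\delta}\le2E(\beta),
$$
with equality if and only if $F(m+\delta)-F(m-\delta)=2\eta$.
\end{lemma}

\begin{proof}
Fix $m$ and denote the left side by $f(\delta)$. As $f(-\delta)<f(\delta)$ for $\delta>0$, we may assume $0\le\delta\le\beta$. Define $u,w$ as above. Then $w=\frac12(F(m+\delta)-F(m-\delta))$ increases strictly with $\delta$, and $0\le w<F(\pi/2)$ because $2\delta<\pi$. With $q:=\kappa|\sn u|\sn w\cn w$, formula \eqref{half} gives
\begin{equation}\label{rootid}
N(\tau^2-\sin^2\delta)=q^2+N(\tau^2-\sn^2w).
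\end{equation}
In particular $w\ge\eta$ at $\delta=\beta$, so the value $w=\eta$ is attained. For $\delta<\beta$ we get from \eqref{adddn}, \eqref{half} and \eqref{rootid}
$$
f'(\delta)=\frac{2\dn u\dn w}{N}\left(1-\frac{q}{\sqrt{q^2+N(\tau^2-\sn^2w)}}\right).
$$
This has the sign of $\eta-w$, so $f$ is maximal exactly at $w=\eta$. There the last term of $f$ equals $2\kappa|\sn u|\,q\dn\eta/N$. It cancels the last term of \eqref{addE}, and $2E(\beta)$ remains.
\end{proof}

\section{A spherical argument for polynomials with a prescribed zero}\label{s:zero}

To a nonzero vector $v=(\xi,\zeta)^T\in\CC^2$ we attach the point
$$
X(v):=\big(2\Re(\bar\xi\zeta),\ 2\Im(\bar\xi\zeta),\ |\zeta|^2-|\xi|^2\big)/|v|^2
$$
of the unit sphere. The arcsine of its last coordinate is called the \emph{latitude} of $v$. Recall that unitary maps of $\CC^2$ act on the sphere as rotations. Recall also that
$$
\angle(v,v'):=\arccos\frac{|\langle v,v'\rangle|}{|v||v'|}
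$$
is half the spherical distance of $X(v)$ and $X(v')$, so it satisfies the triangle inequality.

The condition $p(r)=0$ asks the matrices $M_j(r)$ to steer $x$ to a vector orthogonal to $y$. This is a discrete relative of the bicycle path problem of \cite{ABLMS}, whose solutions are Euler's elasticae. The analogy guided the construction below, but no result of that theory is used.

\begin{lemma}\label{l:step}
Let $P$ be a rank one orthogonal projection with lower right entry $d$. Let $v\ne0$ and $v':=(I+(r-1)P)v$ have latitudes $m-\delta$ and $m+\delta$, respectively. Then $|\delta|\le\beta$ and
\begin{equation}\label{step}
\tau(1-2d)\le\cos m\sin\delta+|\sin m|\sqrt{\tau^2-\sin^2\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Assume $|v|=1$. Put $X:=X(v)$ and $X':=X(v')$, and let $U$ be the point attached to the range of $P$. Its last coordinate is $2d-1$. We claim that
$$
rX-|v'|^2X'=\tau\,(r+|v'|^2)\,U .
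$$
By unitary invariance it suffices to check this for $P=\operatorname{diag}(1,0)$ and $v=(\cos t,\sin t)^T$. Then both sides equal $(1-r)(\sin^2t+r\cos^2t)(0,0,-1)$.

It follows that $2\tau U=(X-X')+\mu(X+X')$ with some $\mu\in(-1,1)$. The two summands are orthogonal. If $2\delta'$ is the spherical distance of $X$ and $X'$, then $|\delta|\le\delta'\le\pi/2$, and so
$$
\tau^2=\sin^2\delta'+\mu^2\cos^2\delta'\ge\sin^2\delta+\mu^2\cos^2\delta .
$$
Comparing last coordinates gives $\tau(1-2d)=\cos m\sin\delta-\mu\sin m\cos\delta$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:zero}]
\emph{The upper bound.} We may assume $\|p\|\le1$ and $p'(1)\ge0$. Represent $p$ by Lemma \ref{l:product}, and let $\phi_j$ be the latitude of $M_j(r)\cdots M_1(r)x$. Put $\psi:=\pi/2-2\alpha$. Then $\phi_0=-\psi$. The last vector is orthogonal to $y$, so $\phi_n=\psi$. Lemmas \ref{l:step} and \ref{l:elliptic} yield
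\begin{equation}\label{telescope}
2\kappa\tau(1-2d_j)\le2E(\beta)+\kappa(\sin\phi_j-\sin\phi_{j-1})-E(\phi_j)+E(\phi_{j-1}).
\end{equation}
Summing over $j$ we get
\begin{equation}\label{Hbound}
\frac12\Big(n\sin\psi+\sum_{j=1}^n(1-2d_j)\Big)\le H(\psi):=\frac{1+n\tau}{2\tau}\sin\psi+\frac{nE(\beta)-E(\psi)}{2\kappa\tau}.
\end{equation}
By \eqref{deriv}, $p'(1)$ is $\cos\omega$ times the left side of \eqref{Hbound}.

On $[0,\pi/2]$ the derivative $H'(\psi)$ has the sign of $\sin^2\psi+(1+n\tau)^2\cos^2\psi-\kappa^{-2}$. By \eqref{system}, the maximum of $H$ there is $H(\varphi)=\Phi_n(r)$, and it is attained only at $\varphi$. If $\psi<0$, then the left side of \eqref{Hbound} is below $n/2$, while $n/2<H(0)<\Phi_n(r)$ because $E(\beta)\ge\tau$. In both cases $p'(1)\le\Phi_n(r)$.

\smallskip
\emph{The extremal polynomial.} Take $w=\eta$ in \eqref{half}, regard $m,\delta,N$ as functions of $u$, and put
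$$
\chi(u):=\arctan\frac{\kappa\cn\eta\,\sn u}{\dn u},\qquad \theta(u):=\frac{m(u)-\chi(u)}2 .
$$
Then $\cos\chi=\dn u/\sqrt N$, whence
\begin{equation}\label{chi}
\sin\delta=\tau\cos\chi,\qquad \sin m\,\sin\chi\ge0 .
\end{equation}
By \eqref{adddn} and direct differentiation,
$$
2\theta'(u)=(\dn u\dn\eta-\kappa\cn u\cn\eta)/N>0,
$$
since $\dn\ge|\cn|$. Let $m_j,\delta_j,\chi_j,\theta_j$ be the values at $u=(2j-1-n)\eta$, and now put
$$
\phi_j:=\am((2j-n)\eta),\qquad \alpha_j:=\frac\pi4+\frac{\phi_j}2,\qquad x_j:=\begin{pmatrix}\cos\alpha_j\\ \sin\alpha_j\end{pmatrix},\qquad e_j:=\begin{pmatrix}\cos\theta_j\\ \sin\theta_j\end{pmatrix}.
$$
The vector $x_j$ has latitude $\phi_j$. We have $\phi_{j-1}=m_j-\delta_j$ and $\phi_j=m_j+\delta_j$, and $\phi_n=-\phi_0=\varphi$ by \eqref{system}. Moreover,
\begin{equation}\label{monotone}
-\pi/2<\theta_1<\dots<\theta_n<\pi/2 .
\end{equation}
Define $p_{n,r}$ by \eqref{product}, with $\alpha=\alpha_0$, $\omega=0$, and $P_j$ the orthogonal projection onto $\CC e_j$. It is real, and $\|p_{n,r}\|\le1$.

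The oriented angles from $e_j$ to $x_{j-1}$ and to $x_j$ are
$$
\gamma_j^-:=\alpha_{j-1}-\theta_j=\frac\pi4+\frac{\chi_j-\delta_j}2,\qquad
\gamma_j^+:=\alpha_j-\theta_j=\frac\pi4+\frac{\chi_j+\delta_j}2 .
$$
They lie in $(0,\pi/2)$, because $0<\sin\delta_j<\cos\chi_j$. By \eqref{chi} we have $\sin(\gamma_j^+-\gamma_j^-)=\tau\sin(\gamma_j^++\gamma_j^-)$, that is,
\begin{equation}\label{cot}
\cot\gamma_j^+=r\cot\gamma_j^- .
\end{equation}
Hence $M_j(r)x_{j-1}$ is a multiple of $x_j$. As $x_n\perp y$, we get $p_{n,r}(r)=0$.

Next, $1-2d_j=\cos(m_j-\chi_j)$, so \eqref{chi} shows that \eqref{step} is an equality at every step. Equality holds in Lemma \ref{l:elliptic} as well. Therefore \eqref{Hbound} is an equality with $\psi=\varphi$, and $p_{n,r}'(1)=\Phi_n(r)$. The upper bound then forces $\|p_{n,r}\|=1$.

\smallskip
\emph{The zeros.} Let $|z|<r$ and $v_j:=M_j(z)\cdots M_1(z)x_0$. We have $\angle(e_1,v_0)=\gamma_1^-$. Suppose that $v_{j-1}\neq0$ and $\angle(e_j,v_{j-1})\ge\gamma_j^-$. Then $v_j\ne0$, and by \eqref{cot}
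$$
\cot\angle(e_j,v_j)=|z|\cot\angle(e_j,v_{j-1})<\cot\gamma_j^+ .
$$
If $j<n$, the triangle inequality and \eqref{monotone} now give
$$
\angle(e_{j+1},v_j)>\gamma_j^+-(\theta_{j+1}-\theta_j)=\gamma_{j+1}^- .
$$
By induction, $\angle(e_n,v_n)>\gamma_n^+=\angle(e_n,x_n)$. So $v_n$ is not a multiple of $x_n$, and $p_{n,r}(z)=\langle v_n,y\rangle\ne0$.
\end{proof}

\section{A reflection argument for arbitrary radii}

\begin{proof}[Proof of Theorem \ref{th:all}]
The polynomial $p_{n,r}$ shows that $\Phi_n(r)\le B_n(r)$.

The polynomial $(z^n-r^n)/(1+r^n)$ vanishes at $r$. It has the form \eqref{product} with $\omega=0$, $\tan^2\alpha=r^n$ and $b_j=d_j=0$. Suppose that its derivative at $1$ were $\Phi_n(r)$. Then $\psi=\varphi$, and \eqref{telescope} would be an equality for every $j$. By Lemma \ref{l:elliptic} the latitudes would be those belonging to $p_{n,r}$. Equality in \eqref{step} would then give $1=\cos2\theta_j$ for all $j$, contrary to \eqref{monotone}. Thus $n/(1+r^n)<\Phi_n(r)$.

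For the last inequality let $p$ have no zeros in $|z|<r$. After a rotation and a normalization, $\|p\|=1$ and $\|p'\|=p'(1)$. Put $q(z):=np(z)-zp'(z)$. Since $\Re(q/p)\ge n/2$ in $|z|<r$, the polynomial $q$ has no zeros there. Consequently the rational function
$$
\frac{zp'(z)}{(z/r)^n\,\overline{q(r^2/\bar z)}}
$$
has no poles in $r<|z|\le\infty$. By Lemma \ref{l:Turan} its modulus is at most $1$ on $|z|=r$. The maximum principle, applied at $z=1$, gives
\begin{equation}\label{reflect}
r^np'(1)\le|q(r^2)| .
\end{equation}

By the Fej\'er--Riesz theorem, $1-\Re(z^{-n}p(z))=|\sum_{i=0}^nh_iz^i|^2$ on the unit circle. For $k\ge1$ the coefficient of $z^{n-k}$ in $p$ is then $-2\sum_ih_i\bar h_{i+k}$. So for $0<\rho\le1$
$$
q(\rho)=-2\sum_{m=0}^{n-1}S_m(\rho)\overline{T_m(\rho)},\qquad S_m(\rho):=\sum_{i\le m}h_i\rho^i,\quad T_m(\rho):=\sum_{j>m}h_j\rho^{n-j}.
$$
Since $|S_m(1)+T_m(1)|^2=1-\Re\,p(1)$ for every $m$, the case $\rho=1$ gives
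$$
n-p'(1)=n(1-\Re\,p(1))+\Re\,q(1)=\sum_{m=0}^{n-1}\left(|S_m(1)|^2+|T_m(1)|^2\right).
$$

Now let $\rho=r^2$. By partial summation,
$$
S_m(\rho)=(1-\rho)\sum_{i<m}\rho^iS_i(1)+\rho^mS_m(1),
$$
which is a convex combination. Summed over $m$, the weights of any one $S_i(1)$ total at most $\Lambda$. By convexity, $\sum|S_m(\rho)|^2\le\Lambda\sum|S_m(1)|^2$. Reversing the order of the $h_i$ gives the same for $T_m$. Thus $|q(r^2)|\le\Lambda(n-p'(1))$, and \eqref{reflect} finishes the proof.
\end{proof}

\section{Calculation near the monomial $z^n$}\label{s:calc}

Put
$$
a:=n\log\frac1r,\qquad \ve:=r^{n/3},\qquad g:=\frac2{2+n\tau},\qquad D:=gnr^n,\qquad \nu:=\frac r{n(1-r^2)} .
$$
For the rest of the paper $a$ exceeds a sufficiently large absolute constant. All constants $C$ and all implied constants are absolute.

We have $\tau=\tanh(a/2n)$, $\ 1/\nu=2n\sinh(a/n)$, $\ gn\tau=2(1-g)$ and $n\tau\nu=r/(1+r)^2\le1/4$. Hence
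\begin{equation}\label{sizes}
\frac1g\le1+\frac a4,\qquad \nu\le\frac1{2a},\qquad 8\nu(1-g)\le g,\qquad \nu\le g,\qquad D(1-r)\le4r^n .
\end{equation}
As $\ve=e^{-a/3}$, the quotient $\ve/g^4$ is as small as we please.

We now rescale the parameters in \eqref{product}. Let $H^2$ be the Hardy space of the unit disk, with Taylor coefficients denoted by $\hat f(j)$. Let $\HH:=\RR^2\oplus H^2\oplus H^2$, regarded as a real Hilbert space with norm $|\cdot|$, and let $h:=\lfloor n/2\rfloor\ge n/3$. To $v=(s,t,f_1,f_2)\in\HH$ and $l\in\RR^n$ we attach the polynomial \eqref{product} with
\begin{equation}\label{param}
\begin{gathered}
\alpha=\arcsin(\sqrt{gr^n}\,s),\qquad \omega=\sqrt{2gr^n}\,t,\qquad d_j=b_j\bar b_j+Dl_j,\\
b_j=\sqrt D\,\hat f_1(j-1)\quad(j\le h),\qquad \bar b_j=-\sqrt D\,\hat f_2(n-j)\quad(j>h).
\end{gathered}
\end{equation}
The pairs $(v,l)$ are normed by $\max(|v|,\sum|l_j|)$. We call $(v,l)$ \emph{admissible} if $d_j^2\le Dl_j$ for all $j$. The matrix $P_j$ has trace $1$ and determinant $Dl_j-d_j^2$. So admissibility implies $0\le P_j\le I$, and hence $\|p\|\le1$. Finally, put
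$$
A_i(z):=\sqrt g\,\big(s+\sqrt n\,(1-z)f_i(z)\big)\qquad(i=1,2).
$$

In order to use Cauchy's estimates, we also let the real coordinates of $(v,l)$ take complex values. These coordinates are $s,t,l_j$ and the real and imaginary parts of the $\hat f_i(j)$. Then $b_j$ and $\bar b_j$ become independent linear functions of the coordinates. The values $p(z)$ and $A_i(z)$ are holomorphic on the complex ball $\mathcal B$ of radius $3$ about the origin.

\begin{lemma}\label{l:expansion}
On $\mathcal B$, and for $|z-r|\le r/n$, we have $A_i(z)=O(1)$ and
$$
p(z)=z^n-r^nA_1(z)A_2(z)+O(r^n\ve).
$$
\end{lemma}

\begin{proof}
Put $\rho:=r^{n/2}\le\ve$ and $\sigma:=1-r$. Since $r/n\le\sigma/a$, we have $|1-z|\le2\sigma$ and $1-|z|\ge\sigma/2$. Also $|z|^j\le er^j$ for $j\le n$. By \eqref{sizes}, in the usual sequence norms,
$$
\sin\alpha,\ \omega,\ \sqrt\sigma\,\|b\|_2,\ \sqrt\sigma\,\|\bar b\|_2=O(\rho),\qquad \sigma\|d\|_1=O(\rho^2).
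$$
By the Cauchy--Schwarz inequality, any sequence with $\|(c_i)\|_2=O(\sqrt D)$ satisfies
\begin{equation}\label{tail}
|1-z|\sum_{i\ge0}|c_iz^i|=O(\rho),\qquad |1-z|\sum_{i\ge h}|c_iz^i|=O(\rho\ve).
\end{equation}
As $\rho A_i(z)=\sin\alpha+\sqrt D(1-z)f_i(z)$, this shows $A_i(z)=O(1)$.

The coordinates $\xi_j,\zeta_j$ of $M_j(z)\cdots M_1(z)x$ satisfy
\begin{align}
\xi_j&=z^j\cos\alpha+(1-z)\sum_{i=1}^jz^{j-i}(d_i\xi_{i-1}+\bar b_i\zeta_{i-1}),\label{xi}\\
\zeta_j&=\sin\alpha+(1-z)\sum_{i=1}^j(b_i\xi_{i-1}-d_i\zeta_{i-1}).\label{zeta}
\end{align}
For sequences indexed by $0\le j\le n$ write $[\xi]:=\|\xi\|_\infty+\sqrt\sigma\|\xi\|_2$. Then $[(z^j)]=O(1)$. The sequence $k_j:=(1-z)z^j$ has $\ell^1$, $\ell^2$ and $\ell^\infty$ norms $O(1)$, $O(\sqrt\sigma)$ and $O(\sigma)$. So Young's inequality gives $[k*f]\le C\min(\sigma\|f\|_1,\sqrt\sigma\|f\|_2)$ for any sequence $f$. Thus \eqref{xi} and \eqref{zeta} imply
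$$
[\xi-(z^j)]\le C\big(\rho^2+\rho^2[\xi]+\rho\|\zeta\|_\infty\big),\qquad
\|\zeta\|_\infty\le C\big(\rho+\rho[\xi]+\rho^2\|\zeta\|_\infty\big).
$$
Since $\rho$ is small, we obtain $\|\zeta\|_\infty=O(\rho)$ and $[\xi-(z^j)]=O(\rho^2)$.

Inserting this into \eqref{zeta} and using \eqref{tail}, we find for $j\ge h$
$$
\zeta_j=\sin\alpha+(1-z)\sum_{i=1}^jb_iz^{i-1}+O(\rho^3)=\rho A_1(z)+O(\rho\ve).
$$
Consider \eqref{xi} for $j=n$. The terms with $d_i$ contribute $O(\rho^2(r^{n-1}+\rho^2))=O(\rho^2\ve)$. The terms with $\bar b_i$ and $i\le h$ contribute $O(\rho^2\ve)$ by \eqref{tail}, because there $n-i\ge h$. In the remaining terms we use the formula for $\zeta_{i-1}$ just obtained, together with
$$
(1-z)\sum_{i>h}z^{n-i}\bar b_i=\sin\alpha-\rho A_2(z)+O(\rho\ve).
$$
This gives $\xi_n=z^n+\rho A_1(z)(\sin\alpha-\rho A_2(z))+O(\rho^2\ve)$. The lemma now follows from
$$
p(z)=e^{i\omega}\xi_n\cos\alpha-e^{-i\omega}\zeta_n\sin\alpha=\xi_n-\zeta_n\sin\alpha+O(\rho^3).\qedhere
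$$
\end{proof}

For real $(v,l)$ we encode Tur\'an's condition at $z=r$, and the gain over Bernstein's inequality, by
$$
J:=r^{-2n}\left(\Big|p(r)-\frac rnp'(r)\Big|^2-\Big|\frac rnp'(r)\Big|^2\right),\qquad L:=\frac{n-\Re\,p'(1)}D+T .
$$
Here $T\ge0$ is the sum of the squared moduli of those Taylor coefficients of $f_1,f_2$ which do not occur in \eqref{param}. By \eqref{deriv},
\begin{equation}\label{Lformula}
L=\frac{1-\cos\omega}{gr^n}+\cos\omega\,\Big(|v|^2-t^2-T+\sum l_j\Big)+T .
\end{equation}
With $W:=(A_1A_2)(r)$ and $W_1:=\frac rn(A_1A_2)'(r)$, the main term of $J$ is
$$
J_0(v):=|W-W_1|^2-|1-W_1|^2=|W|^2-1-2\Re\big(\overline{W_1}(W-1)\big).
$$

Split $v=v_++v_-$, where $v_-$ consists of $t$ and the imaginary parts of all the $\hat f_i(j)$. Changing the sign of $v_-$ conjugates the coefficients of $p$, $A_1$ and $A_2$. So $J$ and $L$ are even in $v_-$. Moreover, every complex conjugate in the definitions of $J$ and $J_0$ can be written as a value at $v_+-v_-$, and in this way $J$ and $J_0$ extend holomorphically to $\mathcal B$. The function $L$ extends by \eqref{Lformula}.

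\begin{lemma}\label{l:smooth}
On the real ball of radius $2$, the functions $J-J_0$ and $L-|v|^2-\sum l_j$ are $O(\ve)$, together with their first two derivatives. The functions $W,W_1,J_0$ and their first three derivatives are $O(1)$ there.
\end{lemma}

\begin{proof}
Lemma \ref{l:expansion} and Cauchy's estimate in $z$ show that on $\mathcal B$ we have $W,W_1=O(1)$ and
\begin{equation}\label{values}
r^{-n}p(r)=1-W+O(\ve),\qquad r^{-n}\,\frac rnp'(r)=1-W_1+O(\ve).
\end{equation}
Together with \eqref{Lformula} this proves the bounds for the functions themselves on all of $\mathcal B$. Cauchy's estimates in the parameters give the bounds for the derivatives.
\end{proof}

Let $K(z):=\sqrt{1-r^2}/(1-rz)$ be the normalized reproducing kernel of $H^2$ at $r$. Consider the unit vector
$$
v_0:=\Big(\sqrt g,\ 0,\ \sqrt{\tfrac{1-g}2}\,K,\ \sqrt{\tfrac{1-g}2}\,K\Big),
$$
and denote by $v^\perp$ the component of $v$ orthogonal to $v_0$.

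\begin{lemma}\label{l:model}
For $|v|\le1$ we have
\begin{equation}\label{model}
J_0(v)\le-\tfrac14\left(1-|v|^2+g|v^\perp|^2\right).
\end{equation}
Furthermore, $J_0(v_0)=0$ and $\nabla J_0(v_0)=\lambda v_0$ with $4\le\lambda\le5$, and
\begin{equation}\label{hessian}
J_0''(v_0)(e,e)\le(\lambda-g/2)|e|^2\qquad(e\perp v_0).
\end{equation}
\end{lemma}

\begin{proof}
Decompose $f_i=c_iK+\tilde f_i$ orthogonally, with $c_i\in\CC$ and $\tilde f_i(r)=0$. Division by a Blaschke factor shows that $|\tilde f_i'(r)|\le(1-r^2)^{-3/2}\|\tilde f_i\|_{H^2}$. At $z=r$ the function $(1-z)K(z)$ has value $\sqrt\tau$ and derivative $-\sqrt\tau/(1-r^2)$. Therefore
\begin{equation}\label{Avalues}
\begin{aligned}
A_i(r)&=\sqrt g\,s+\sqrt{2(1-g)}\,c_i,\\
\frac rnA_i'(r)&=\nu\left(-A_i(r)+\sqrt g\,s+O(\|\tilde f_i\|_{H^2})\right).
\end{aligned}
\end{equation}
Put $c_\pm:=(c_1\pm c_2)/\sqrt2$, and define $\xi$ and $U,V\ge0$ by
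$$
\xi:=\langle v,v_0\rangle=\sqrt g\,s+\sqrt{1-g}\,\Re c_+,\quad U^2:=(\Im c_+)^2+|c_-|^2,\quad V^2:=1-\xi^2-U^2 .
$$
With $\zeta:=\sqrt{1-g}\,s-\sqrt g\,\Re c_+$ we have $V^2\ge\zeta^2+\|\tilde f_1\|_{H^2}^2+\|\tilde f_2\|_{H^2}^2$. In particular, $s=\sqrt g\,\xi+\sqrt{1-g}\,\zeta=\sqrt g\,\xi+O(V)$.

The values $A_1(r)$ and $A_2(r)$ are $\xi+\sqrt{1-g}\,(i\Im c_+\pm c_-)$. Hence
$$
W=\big(\xi+i\sqrt{1-g}\,\Im c_+\big)^2-(1-g)c_-^2,
$$
so that $|W|\le\xi^2+(1-g)U^2$ and $\Re W\ge\xi^2-(1-g)U^2$. Since $U\le|v^\perp|$, it follows that
\begin{equation}\label{Sbound}
S:=1-|W|\ge gU^2+V^2\ge1-|v|^2+g|v^\perp|^2 .
\end{equation}
It also follows that
\begin{equation}\label{Wnear}
\tfrac12|W-1|^2\le1-\Re W\le2U^2+V^2 .
\end{equation}

By \eqref{Avalues}, $W_1=\nu(Z-2W)$ with $Z=2g\xi^2+O(gU+V)$. Thus
$$
J_0=-S(2-S)+4\nu(|W|^2-\Re W)-2\nu\Re\big(\bar Z(W-1)\big).
$$
The second term is at most $4\nu(|W|-\Re W)\le8\nu(1-g)U^2$. By \eqref{sizes} and \eqref{Sbound} this does not exceed $\min(S,8\nu)$. By \eqref{Wnear} the third term is $O(\nu(gU^2+UV+V^2))$, which is $O(\sqrt\nu\,S)$ because $\nu\le g$. Hence
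$$
J_0\le-S(2-S)+\min(S,8\nu)+C\sqrt\nu\,S .
$$
Use the first entry of the minimum if $S\le1/2$, and the second one otherwise. As $\nu$ is small, we get $J_0\le-S/4$, and \eqref{model} follows.

For real $q$, formula \eqref{Avalues} gives $W=q^2$ and $W_1=-2\nu(1-g)q^2$ at $v=qv_0$. So
\begin{equation}\label{ray}
J_0(qv_0)=(q^2-1)\left(q^2+1+4\nu(1-g)q^2\right).
\end{equation}
Thus $J_0(v_0)=0$, and by \eqref{model} the point $v_0$ maximizes $J_0$ on the unit sphere. Consequently $\nabla J_0(v_0)=\lambda v_0$, and \eqref{ray} gives $\lambda=4+8\nu(1-g)\in[4,5]$. For a unit vector $e\perp v_0$, apply \eqref{model} to $v_0\cos q+e\sin q$ and let $q\to0$. This yields \eqref{hessian}.
\end{proof}

\section{Completion of the proof of Theorem \ref{th:main}}

We can now prove the alternative announced in the Introduction. It involves no assumption on the zeros.

\begin{proposition}\label{p:alternative}
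There is an absolute constant $c>0$ such that for $r^n\le c$ formula \eqref{asymp} holds, and every $p\in\Pn$ satisfies at least one of the following:
\begin{enumerate}[(i)]
\item $p(r)\ne0$ and $\Re\,\dfrac{rp'(r)}{p(r)}>\dfrac n2$;
\item $|p'(1)|\le\Phi_n(r)\|p\|$.
\end{enumerate}
\end{proposition}

\begin{proof}
The polynomials of norm at most $1$ for which (i) fails form the compact set
$$
\mathcal T:=\{p\in\Pn~:~\|p\|\le1,\ |rp'(r)|\le|np(r)-rp'(r)|\}.
$$
It is invariant under multiplication by unimodular constants, and it contains $p_{n,r}$. Let $p_*$ maximize $\Re\,p'(1)$ on $\mathcal T$. We shall show that
\begin{equation}\label{goal}
n-\Re\,p_*'(1)=D(1+O(\ve))\qquad\text{and}\qquad p_*(r)=0 .
\end{equation}
By Theorem \ref{th:zero} the maximum then equals $\Phi_n(r)$, and both assertions follow.

\smallskip
\emph{Step 1: locating $p_*$.} Take $v=(1+C_1\ve)v_0$ and $l_j=4|b_j|^4/D$. By \eqref{sizes}, $|b_j|^2=O(D(1-r^2))=O(r^n)$. So $d_j\le2|b_j|^2$, the pair is admissible, and $\sum l_j=O(r^n)$. For a suitable absolute $C_1$, Lemma \ref{l:smooth} and \eqref{ray} give $J\ge0$ and $L\le1+C\ve$. The attached polynomial lies in $\mathcal T$, whence $n-\Re\,p_*'(1)\le D(1+C\ve)$.

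Represent $p_*$ by Lemma \ref{l:product}. From now on $(v,l)$ denotes the pair with $T=0$ which corresponds to this representation by \eqref{param}. Then $s\ge0$ and $Dl_j=d_j^2$, so the pair is admissible. We also have $J\ge0$ and $L\le1+C\ve$. All terms of \eqref{Lformula} are nonnegative, so $\omega^2=O(r^n)$, and therefore
$$
L=(1+O(r^n))\Big(|v|^2+\sum l_j\Big).
$$
In particular $|v|^2+\sum l_j\le1+C\ve$. Hence Lemma \ref{l:smooth} applies near $(v,l)$, and $J_0(v)\ge-C\ve$.

Apply \eqref{model} to $v/\max(1,|v|)$, which is within $O(\ve)$ of $v$. We obtain
$$
|v|=1+O(\ve),\qquad |v^\perp|=O(\ve_1),\qquad\text{where } \ve_1:=\sqrt{\ve/g}.
$$
Thus $L=1+O(\ve)$, which is the first half of \eqref{goal}. Also $v=\pm v_0+O(\ve_1)$. The first coordinate of $v_0$ is $\sqrt g$, which is much larger than $\ve_1$, and $s\ge0$. So $v=v_0+O(\ve_1)$. Lemmas \ref{l:smooth} and \ref{l:model} now give, at $(v,l)$,
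\begin{equation}\label{ds}
\frac{\partial J}{\partial s}=\lambda\sqrt g+O(\ve_1),\qquad \frac{\partial L}{\partial s}=2\sqrt g+O(\ve_1).
\end{equation}
By the choice of $p_*$, no nearby admissible pair with $J\ge0$ has a smaller value of $L$.

\smallskip
\emph{Step 2: $p_*$ is real.} Suppose that $v_-\ne0$. We keep $l$ fixed, and primes denote derivatives in $v$. Since $J$ is even in $v_-$,
$$
J'(v)v_-=\int_0^1J''(v_++qv_-)(v_-,v_-)\,dq .
$$
As $(v_0)_-=0$, we have $v_-\perp v_0$, and the segment of integration lies within $O(\ve_1)$ of $v_0$. So \eqref{hessian} and Lemma \ref{l:smooth} yield the first of the estimates
\begin{equation}\label{dminus}
J'(v)v_-\le(\lambda-g/2+C\ve_1)|v_-|^2,\qquad L'(v)v_-\ge(2-C\ve)|v_-|^2 .
\end{equation}
The second follows in the same way from the evenness of $L$.

Move $v$ in the direction
$$
e:=-\frac{v_-}{|v_-|^2}+\frac{1-g/20}{\sqrt g}\,(1,0,0,0).
$$
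A small step does not increase any $|b_j|$, so admissibility is preserved. By \eqref{ds}, \eqref{dminus} and $\lambda\le5$,
$$
J'(v)e\ge\frac g4-\frac{C\sqrt\ve}g>0,\qquad L'(v)e\le-\frac g{10}+\frac{C\sqrt\ve}g<0,
$$
because $\ve/g^4$ is small. This contradicts the extremality of $p_*$. Hence $v_-=0$, and $p_*$ has real coefficients.

\smallskip
\emph{Step 3: $p_*$ vanishes at $r$.} If $J$ were positive at $(v,l)$, then by \eqref{ds} a slight decrease of $s$ would lower $L$ and keep $J\ge0$. So $J=0$. For a real polynomial this means
$$
p_*(r)\Big(p_*(r)-\frac{2r}np_*'(r)\Big)=0 .
$$
At $v=v_0+O(\ve_1)$ we have $W=1+O(\ve_1)$ and $W_1=-2\nu(1-g)+O(\ve_1)$. By \eqref{values} the second factor equals $r^n(-2-4\nu(1-g)+O(\ve_1))$, which is not zero. Hence $p_*(r)=0$, and \eqref{goal} is proved.
\end{proof}

Finally, let $r^n\le c$, and let $p\in\Pn$ have no zeros in $|z|<r$. After a rotation we may assume $\|p'\|=|p'(1)|$. Lemma \ref{l:Turan} at the single point $z=r$ excludes case (i) of Proposition \ref{p:alternative}. So case (ii) holds, and $B_n(r)\le\Phi_n(r)$. The polynomial $p_{n,r}$ of Theorem \ref{th:zero} gives the opposite inequality, and Theorem \ref{th:main} is proved. \qed

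\end{document}
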